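\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\DeclareMathOperator{\lip}{lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\F{\mathcal F}
\def\T{\mathcal T}
\def\HH{\mathcal H}
\def\eps{\varepsilon}

\journal{arXiv}

\begin{document}

\begin{frontmatter}
\title{Space-filling orderings and the control of Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kupavskii, Pach and Tardos conjectured that a sequence in $\RR^m$ controls all Lipschitz maps into $\RR^d$ only if part of it is a Lipschitz image of a controlling sequence in $\RR^d$. We settle this in all dimensions: the conjecture is true for $d=1$ and false whenever $m>d\geq2$. A Lipschitz image of the $d$-dimensional ball of radius $R$ contains only $o(R^d)$ points of our counterexample, and the exponent $d$ cannot be lowered.
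\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

\subsection{Controlling sequences and the Lipschitz surface problem}

The theory of controlling sequences asks how many guesses are needed to come close to every function in a given class. The places where we guess are prescribed, and only the guessed values are ours to choose. A countable sequence $(x_i)_{i\in I}$ in $\RR^m$, possibly with repetitions, is called \emph{$d$-controlling} if there are $y_i\in\RR^d$ such that every Lipschitz map $f:\RR^m\to\RR^d$ satisfies
\[
|f(x_i)-y_i|<1\quad\text{for at least one } i\in I.
\]
Rescaling $f$ shows that neither the number $1$ nor the choice of norms matters.

This property passes to Lipschitz images. If $(x_i')$ is $d$-controlling in $\RR^d$ and $g:\RR^d\to\RR^m$ is Lipschitz, then $(g(x_i'))$ is $d$-controlling, because $f\circ g$ is Lipschitz whenever $f$ is. Thus a sequence can control by placing enough of its points on a $d$-dimensional Lipschitz surface. The \emph{Lipschitz surface problem} asks whether there is any other way.

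\subsection{Earlier work and main results}

The subject grew out of a question of L.~Fejes T\'oth on sparse planar sets that come close to every line, which was answered by P.~Erd\H os and J.~Pach \cite{EP}. In 1983, E.~Makai and J.~Pach \cite{MP} formulated it for general classes of functions, and they determined the sequences on the line that control affine functions. A.~Kupavskii and J.~Pach \cite{KP} did the same for polynomials of bounded degree. For Lipschitz maps, the basic result is due to A.~Kupavskii, J.~Pach and G.~Tardos.

\begin{theorem}[{\cite[Theorems 1 and 2]{KPT}}]\label{thm:KPT}
Every $d$-controlling sequence $(x_i)_{i\in I}$ in $\RR^m$ satisfies
\begin{equation}\label{eq:count}
\sup_{n\in\NN}\frac{\#\{i\in I:|x_i|\leq n\}}{n^d}=\infty .
\end{equation}
If $m=1$, then \eqref{eq:count} is also sufficient.
\end{theorem}

The same paper makes two conjectures. The first, that \eqref{eq:count} suffices for all $m\leq d$, plays no role here. The second concerns $m>d$, where counting cannot be the answer: the lattice $\ZZ^m$ satisfies \eqref{eq:count}, but any guesses on it are avoided by a Lipschitz map with bounded values.

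\begin{conjecture}[{\cite[Conjecture 5]{KPT}}]\label{conj}
A sequence $(x_i)_{i\in I}$ in $\RR^m$ is $d$-controlling if and only if there are a Lipschitz map $g:\RR^d\to\RR^m$ and a $d$-controlling sequence $(x_i')_{i\in I'}$ in $\RR^d$, with $I'\subset I$, such that $g(x_i')=x_i$ for all $i\in I'$.
\end{conjecture}

We have already seen the ``if'' part. As noted in \cite{KPT}, the ``only if'' part is trivial for $m\leq d$, where $g$ can be a projection. To our knowledge, no case with $m>d$ has been decided before.

We begin with real-valued functions. The \emph{length} of a list $(i_1,\dots,i_k)$ of distinct indices is $\ell=|x_{i_1}|+|x_{i_2}-x_{i_1}|+\dots+|x_{i_k}-x_{i_{k-1}}|$.

\begin{theorem}\label{thm:one}
Conjecture \ref{conj} holds for $d=1$ and every $m$. Moreover, a sequence in $\RR^m$ is $1$-controlling if and only if $k/(1+\ell)$ is unbounded over all lists of distinct indices.
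\end{theorem}

We prove this at once, since the proof shows what is special about $d=1$. Its first half adapts the construction of lowest Lipschitz surfaces in percolation \cite{DDGHS}.

\begin{proof}
Suppose that $k\leq C(1+\ell)$ for all lists, with $C>0$, and let real numbers $y_i$ be given. Add a new index $0$ with $x_0=0$ and $y_0=-1$, and put $\varphi_i(x)=y_i+1-2C|x-x_i|$. Draw an arrow from $i$ to $j\in I$ if $\varphi_i(x_j)>y_j-1$, that is, if $y_j<y_i+2-2C|x_i-x_j|$. Let $J$ consist of $0$ and the indices that can be reached from it. Summing along a chain of arrows without repetitions gives $y_j+1\leq 2k-2C\ell\leq 2C$ for $j\in J$. Hence $f=\sup_{i\in J}\varphi_i$ is finite and $2C$-Lipschitz. We have $f(x_j)\geq y_j+1$ for $j\in J$ and $f(x_j)\leq y_j-1$ for $j\notin J$. So the sequence is not $1$-controlling.

Suppose now that $k/(1+\ell)$ is unbounded. By the triangle inequality, this remains true when finitely many indices are deleted. Set $T_0=0$ and choose successively pairwise disjoint lists, the $n$th having $k_n$ entries and length $\ell_n$, so that $k_n\geq nT_n$, where $T_n=T_{n-1}+1+2\ell_n$. There is a $1$-Lipschitz map $g:\RR\to\RR^m$, zero on $(-\infty,0]$, that visits the points of the $n$th list and returns to the origin during $[T_{n-1},T_n]$. The visiting times $x_i'$ satisfy \eqref{eq:count} with $d=1$, so they are $1$-controlling by Theorem \ref{thm:KPT}. Hence so is $(x_i)$, and it has the form required by Conjecture \ref{conj}.
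\end{proof}

In this proof a function escapes from every guess in the same direction, upwards, and so the only obstacle is a chain of guesses. For $d\geq2$ we shall exhibit a different obstacle: many families of guesses, each easy to avoid, that together force the slope of $f$ to grow without bound. For $g:\RR^d\to\RR^m$ write
\[
N_g(R)=\#\{i\in I: x_i\in g(B_R)\},
\]
where $B_R\subset\RR^d$ is the closed ball of radius $R$ about the origin. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m>d\geq2$. There is a $d$-controlling sequence of distinct points in $\RR^m$, with finitely many terms in each bounded set, such that
\[
N_g(R)=o(R^d)\quad\text{as }R\to\infty
\]
for every Lipschitz map $g:\RR^d\to\RR^m$. Given a positive function $\psi$ with $\psi(R)\to\infty$, we can also arrange that $\#\{i:|x_i|\leq R\}\leq\psi(R)R^d$ for all $R>0$.
\end{theorem}

If $g(x_i')=x_i$ for $i\in I'$, then at most $N_g(n)$ of the points $x_i'$ lie in $B_n$. By Theorem \ref{thm:KPT}, no such preimage of the sequence in Theorem \ref{thm:main} is $d$-controlling. This gives the complete answer.

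\begin{corollary}
Conjecture \ref{conj} holds for the pair $(m,d)$ if and only if $d=1$ or $m\leq d$.
\end{corollary}

The bound $o(R^d)$ cannot be replaced by a smaller power of $R$.

\begin{theorem}\label{thm:exponent}
Let $m,d\geq1$. For every $d$-controlling sequence in $\RR^m$ there is a Lipschitz map $g:\RR^d\to\RR^m$ such that $\limsup_{R\to\infty}N_g(R)/R^{\beta}=\infty$ for all $\beta<d$.
\end{theorem}

One step in the proof of Theorem \ref{thm:main} resembles an idea from linear dynamics. To reach the critical exponent in a criterion for common hypercyclic vectors, F.~Costa Jr.\ \cite{Costa} ordered the cells of a covering along a space-filling curve, so that the enumeration makes no jumps. We frame that step in similar terms, but in the reverse direction. We cover the possible values of $d-1$ coordinates of $f$ by small cells, and we give the cells addresses in a $d$-dimensional cross-section of a tube, in a space-filling order. The addresses then fit in an arbitrarily thin tube, while neighbouring cells keep neighbouring addresses. This lets us follow $f$ along the tube at a cost that is only quadratic in its deviation from a straight line.

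Three other ideas have precedents. Forcing a fixed gain of stretch at each of many scales is the strategy of D.~Burago and B.~Kleiner \cite{BK} and of C.~McMullen \cite{McM}. Sweeping a ball of values along a segment, and locating $f$ by a fixed point, both appear in other forms in \cite[Sections 3 and 4]{KPT}. Counting components of level sets goes back to A.~S.~Kronrod \cite{Kronrod}.

Section \ref{sec:traps} defines traps and shows that they can catch all Lipschitz maps. Section \ref{sec:surfaces} shows that a Lipschitz surface visits few of them. Theorems \ref{thm:main} and \ref{thm:exponent} are proved in Section \ref{sec:app}, and the ordered covering is constructed in Section \ref{sec:covering}. Section \ref{sec:prob} lists some open problems.

\subsection{Notation and terminology}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm and $\HH^k$ for Hausdorff measure. Except in Section \ref{sec:exp}, we assume from now on that $d\geq2$. Put
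\[
\Omega=\{x\in\RR^{d+1}:1<|x|<2\},\qquad A=40d .
\]
Let $\F$ be the set of $1$-Lipschitz maps $f$ from $\{x\in\RR^{d+1}:|x|\leq2\}$ to $\RR^d$ with $|f(0)|\leq1$. It is compact in the uniform norm, and its members satisfy $|f|\leq3$. For a non-empty open set $U\subset\Omega$, let
\[
\lip(f;U)=\sup\Big\{\frac{|f(q)-f(p)|}{|q-p|}: p\neq q,\ [p,q]\subset U\Big\},
\]
where $[p,q]$ is the closed segment from $p$ to $q$.

A compact set $E\subset\RR^d$ \emph{encloses} a point $p$ if $p$ lies in a bounded component of $\RR^d\setminus E$. We need two classical facts. The first follows from the unicoherence of the sphere \cite[\S57]{Kur}, and the second from the coarea formula \cite[Section 3.4]{EG}.
\begin{enumerate}[(F1)]
\item If a compact set in $\RR^d$, $d\geq2$, encloses $p$, then one of its connected components encloses $p$.
\item If $u:\RR^d\to\RR$ is $1$-Lipschitz, then $\int_\RR\HH^{d-1}(u^{-1}(t)\cap B_R)\,dt$ is at most the volume of $B_R$.
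\end{enumerate}

\section{Catching Lipschitz maps with traps}\label{sec:traps}

It is convenient to work first with guesses of variable precision, each surrounded by a cylinder.

\medskip
\noindent\textbf{Definition.} A \emph{trap} is a quadruple $\tau=(x,e,\delta,y)$, consisting of a centre $x\in\RR^{d+1}$, a unit vector $e\in\RR^{d+1}$, a radius $\delta>0$ and a value $y\in\RR^d$. Write the points of $\RR^{d+1}$ as $x+te+z$ with $z\perp e$. The \emph{body} and the \emph{wall} of $\tau$ are the compact sets
\[
\{|t|\leq4d\delta,\ |z|\leq2\delta\}\quad\text{and}\quad\{|t|\leq4d\delta,\ \delta\leq|z|\leq2\delta\}.
\]
Its \emph{core} is the closed ball of radius $\delta/2$ about $x$. The trap \emph{$\eps$-catches} $f$ if $|f(x)-y|<\eps\delta$. A finite family of traps is \emph{admissible} if:
\begin{enumerate}[(i)]
\item all bodies lie in $\Omega$;
\item the walls are pairwise disjoint;
\item whenever the bodies of two distinct traps meet, one radius is at least twice the other.
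\end{enumerate}

\begin{theorem}\label{thm:traps}
For every $\eps>0$ there is an admissible family of traps such that every $f\in\F$ is $\eps$-caught by one of them.
\end{theorem}

The main tool is the following ordered covering, whose construction is deferred to Section \ref{sec:covering}. We call $w_j$ the \emph{tag} of a cell and $z_j$ its \emph{address}.

\begin{lemma}\label{lem:key}
Let $\eta>0$. For all sufficiently small $\delta>0$ there is a finite family of pairs $(w_j,z_j)\in\RR^{d-1}\times\RR^d$ such that:
\begin{enumerate}[(a)]
\item every $w\in\RR^{d-1}$ with $|w|\leq3$ is within $A\delta$ of some $w_j$;
\item $|z_j|\leq\eta$ for all $j$;
\item $5\delta\leq|z_i-z_j|\leq\frac14|w_i-w_j|$ for all $i\neq j$.
\end{enumerate}
\end{lemma}

We also need to catch a slowly moving point.

\begin{lemma}\label{lem:sweep}
For every $\eps>0$ there are $M\in\NN$ and $\sigma_1,\dots,\sigma_M\in\RR^d$ with the following property. If $\xi_1,\dots,\xi_M\in\RR^d$ satisfy $|\xi_i|\leq13A$ for all $i$ and $\sum_{i<M}|\xi_{i+1}-\xi_i|\leq5A$, then $|\xi_i-\sigma_i|<\eps$ for some $i$.
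\end{lemma}

\begin{proof}
Take a finite $\eps/2$-net of the closed ball of radius $13A$, and list it more than $10A/\eps$ times in succession. During one of these rounds, $\xi_i$ moves by less than $\eps/2$ in total. A net point within $\eps/2$ of its first position in that round does the job.
\end{proof}

Fix $\eps$, take $M$ and $\sigma_i$ from Lemma \ref{lem:sweep}, and put
\[
T=12d(M+1),\qquad\gamma=T^{-2}.
\]
The next lemma raises the slope of an uncaught map from $a-\gamma$ to $a$. It is essential that $\gamma$ does not depend on the open set $U$.

\begin{lemma}\label{lem:step}
Let $a\in[0,1]$, let $U\subset\Omega$ be open, and let $[p,q]\subset U$ have length $\ell>0$. Let $v\in\RR^d$ be a unit vector, $c\in\RR$ and $\mu>0$. For all sufficiently small $\delta$ there is a finite family of traps of radius $\delta$, with pairwise disjoint bodies in $U$, that has the following property. Let $W$ be the union of their walls. If $f\in\F$ satisfies
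\begin{equation}\label{eq:guess}
\langle f(p),v\rangle\leq c-\mu,\qquad\langle f(q),v\rangle\geq c+(a-\gamma)\ell+\mu
\end{equation}
and $\lip(f;U\setminus W)\leq a$, then one of these traps $\eps$-catches $f$.
\end{lemma}

\begin{proof}
Put $e=(q-p)/\ell$, and write $(t,z)$ for the point $p+te+z$, where $z\in e^\perp$. Choose $0<\eta\leq\mu/2$ so that $\{0\leq t\leq\ell,\ |z|\leq2\eta\}\subset U$. Let $\delta$ be small enough for Lemma \ref{lem:key}, and such that $2\delta\leq\eta$ and $s:=T\delta<\min(\mu/8,\ell/2)$. Identifying $v^\perp$ with $\RR^{d-1}$ and $e^\perp$ with $\RR^d$, we obtain tags $w_j\in v^\perp$ and addresses $z_j\in e^\perp$.

\emph{The traps.} Let $K=\lfloor\ell/(2s)\rfloor$ and $t_k=2ks$ for $0\leq k\leq K$. Let $s_i=12d\delta i$ for $1\leq i\leq M$. For every $k<K$ and all $j$ and $i$, take the trap with direction $e$, radius $\delta$, centre $(t_k+s_i,z_j)$ and value
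\[
w_j+\big(c+(a-\gamma)t_k+as_i\big)v+\delta\sigma_i .
\]
By (b) and (c), the bodies lie in $U$ and are pairwise disjoint. They are contained in the slabs $t_k<t<t_k+s$. Consequently, for $k<K$ and any $j,j'$, the polygonal path
\begin{equation}\label{eq:path}
(t_k,z_j)\ \longrightarrow\ (t_k+s,z_j)\ \longrightarrow\ (t_{k+1},z_{j'})
\end{equation}
lies in $U\setminus W$. Its first segment runs along the common axis of $M$ traps, and its second segment meets no body.

Now let $f$ be as in the statement, and write $f=f_1v+f_\perp$ with $f_\perp\in v^\perp$.

\emph{Locating $f_\perp$.} For $0\leq k\leq K$, let $j=j(k)$ minimize $D_j=|f_\perp(t_k,z_j)-w_j|$. By (a), there is $j'$ with $|f_\perp(t_k,z_j)-w_{j'}|\leq A\delta$. By (c),
\[
D_j\leq D_{j'}\leq A\delta+|z_{j'}-z_j|\leq A\delta+\tfrac14(D_j+A\delta).
\]
Thus the points $p_k=(t_k,z_{j(k)})$ satisfy
\begin{equation}\label{eq:track}
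|f_\perp(p_k)-w_{j(k)}|\leq2A\delta .
\end{equation}

\emph{Locating $f_1$.} Put $h_k=f_1(p_k)-c-(a-\gamma)t_k$. By \eqref{eq:guess}, we have $h_0\leq-\mu+\eta<0$ and $h_K\geq\mu-\eta-4s>0$. Fix $k<K$ with
\[
h_k<0\leq h_{k+1}.
\]

\emph{The map is nearly affine between $p_k$ and $p_{k+1}$.} Parametrize the path \eqref{eq:path} from $p_k$ to $p_{k+1}$ as $(t,z(t))$, for $t_k\leq t\leq t_{k+1}$. Put
\[
G(t)=f(t,z(t))-a(t-t_k)v,\qquad V=\int_{t_k}^{t_{k+1}}|G'|,\qquad\zeta=|z_{j(k+1)}-z_{j(k)}|.
\]
Since $\lip(f;U\setminus W)\leq a$, we have $|G'+av|^2\leq a^2(1+|z'|^2)$ almost everywhere, that is,
\[
|G'|^2\leq a^2|z'|^2-2a\langle G',v\rangle .
\]
Moreover $\int|z'|^2=\zeta^2/s$ and
\begin{equation}\label{eq:drift}
\int_{t_k}^{t_{k+1}}\langle G',v\rangle=h_{k+1}-h_k-2\gamma s\geq-2\gamma s .
\end{equation}
As $0\leq a\leq1$, it follows that $\int|G'|^2\leq\zeta^2/s+4\gamma s$. The Cauchy--Schwarz inequality and the relation $\gamma s^2=\delta^2$ give $V^2\leq2\zeta^2+8\delta^2$, and hence
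\begin{equation}\label{eq:V}
V\leq2\zeta+3\delta .
\end{equation}
On the other hand, $|f_\perp(p_{k+1})-f_\perp(p_k)|\leq V$. So (c) and \eqref{eq:track} give
\begin{equation}\label{eq:zeta}
\zeta\leq\tfrac14|w_{j(k+1)}-w_{j(k)}|\leq\tfrac14(V+4A\delta).
\end{equation}
Together, \eqref{eq:V} and \eqref{eq:zeta} yield $V\leq(4A+6)\delta\leq5A\delta$. By \eqref{eq:drift}, also
\[
|h_k|\leq h_{k+1}-h_k\leq V+2\gamma s\leq6A\delta .
\]

\emph{The catch.} Put $y^*=w_{j(k)}+(c+(a-\gamma)t_k)v$. Then
\[
|G(t_k)-y^*|=|h_kv+f_\perp(p_k)-w_{j(k)}|\leq8A\delta .
\]
Since $V\leq5A\delta$, the points $\xi_i=(G(t_k+s_i)-y^*)/\delta$ satisfy the hypotheses of Lemma \ref{lem:sweep}. Thus $|\xi_i-\sigma_i|<\eps$ for some $i$. The trap with indices $k,j(k),i$ has centre $x$ and value $y$ satisfying $f(x)-y=\delta(\xi_i-\sigma_i)$, so it $\eps$-catches $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traps}]
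We construct admissible families $\T_0\subset\T_1\subset\dots\subset\T_{T^2+1}$. Let $\Omega_r$ be $\Omega$ with the walls of $\T_r$ removed, and let $\F_r$ be the compact set of maps in $\F$ that are not $\eps$-caught by $\T_r$. We require that
\begin{equation}\label{eq:ind}
\lip(f;\Omega_r)>(r-1)\gamma\quad\text{for all }f\in\F_r .
\end{equation}
For $r=T^2+1$ the right-hand side equals $1$, so $\F_r$ is empty and the theorem follows.

The empty family $\T_0$ satisfies \eqref{eq:ind}. Suppose that $\T_r$ is given, with $r\leq T^2$, and put $a=r\gamma\in[0,1]$. For each $f\in\F_r$ there is a segment $[p,q]\subset\Omega_r$ of length $\ell>0$ with $|f(q)-f(p)|>(a-\gamma)\ell$. Hence there are a unit vector $v$ and numbers $c$ and $\mu>0$ such that
\[
\langle f(p),v\rangle<c-2\mu,\qquad\langle f(q),v\rangle>c+(a-\gamma)\ell+2\mu .
\]
These conditions are open in $f$. By compactness, finitely many data $(p_n,q_n,v_n,c_n,\mu_n)$ serve for all of $\F_r$.

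Translate the segments $[p_n,q_n]$ one after another, by vectors shorter than $\mu_n$, so that they stay in $\Omega_r$ and become pairwise disjoint. This is possible because the translations that make one segment meet another form a set of dimension at most $2$, while $d+1\geq3$. Every $f\in\F_r$ now satisfies \eqref{eq:guess} for at least one of the new data.

Choose pairwise disjoint open neighbourhoods $U_n\subset\Omega_r$ of the segments. Apply Lemma \ref{lem:step} in each $U_n$, with a common $\delta$ that is at most half of every radius in $\T_r$, and add the resulting traps to $\T_r$ to obtain $\T_{r+1}$. The new bodies are pairwise disjoint and miss the old walls, so $\T_{r+1}$ is admissible.

Let $W_n$ be the union of the new walls in $U_n$. Then $U_n\setminus W_n\subset\Omega_{r+1}$. By Lemma \ref{lem:step}, every $f\in\F_{r+1}$ has $\lip(f;U_n\setminus W_n)>a$ for some $n$. This proves \eqref{eq:ind} for $r+1$.
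\end{proof}

\section{Lipschitz surfaces and the traps they visit}\label{sec:surfaces}

A surface can visit a trap by crossing its wall or by entering along its axis. We show that both are expensive, with a bound independent of the number of scales in the family.

\begin{proposition}\label{prop:visit}
There is $C=C(d)$ with the following property. Let $\T$ be admissible, let $g:\RR^d\to\RR^{d+1}$ be $1$-Lipschitz with $g(0)\notin\Omega$, and let $R>0$. Then the radii $\delta_\tau$ of the traps $\tau\in\T$ whose cores meet $g(B_R)$ satisfy
\[
\sum_\tau\delta_\tau^d\leq CR^d .
\]
\end{proposition}

\begin{proof}
Define $\pi(q)=q$ for $|q|\leq R$ and $\pi(q)=\max(2R-|q|,0)\,q/|q|$ for $|q|>R$. This map is $1$-Lipschitz. Replacing $g$ by $g\circ\pi$, we may assume that $g^{-1}(\Omega)\subset B_{2R}$.

For each trap $\tau=(x,e,\delta,y)$ in the sum, choose $p_\tau$ with $|g(p_\tau)-x|\leq\delta/2$. In the coordinates of the trap, let $Z_\tau$ be the open cylinder
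\[
\{|t|<(4d-1)\delta,\ |z|<3\delta/2\}.
\]
Its boundary consists of a \emph{side}, where $|z|=3\delta/2$, and two \emph{ends}.

\smallskip
\noindent\textbf{First kind: the image of $g$ meets the side of $Z_\tau$.} Then the preimage of the wall of $\tau$ contains a ball of radius $\delta/2$. By (ii), these balls are pairwise disjoint, and they lie in $B_{2R}$. So the traps of this kind contribute at most $(4R)^d$.

\smallskip
\noindent\textbf{Second kind: the image of $g$ misses the side of $Z_\tau$.} Assign to $\tau$ a coordinate $\nu$ with $|e_\nu|\geq1/\sqrt{d+1}$. It suffices to bound the contribution of the traps assigned to one fixed $\nu$. Let $u=g_\nu$ be the corresponding coordinate of $g$.

The set $U_\tau=g^{-1}(Z_\tau)$ is open and bounded, and it contains $p_\tau$. Its boundary is mapped into the ends of $Z_\tau$. Therefore
\begin{equation}\label{eq:ends}
|u-x_\nu|\geq\Big(\frac{4d-1}{\sqrt{d+1}}-\frac32\Big)\delta>2\delta\quad\text{on }\partial U_\tau .
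\end{equation}
Let $J_\tau=\{t\in\RR:\delta\leq|t-x_\nu|\leq2\delta\}$. For $t\in J_\tau$, put $E_\tau(t)=U_\tau\cap u^{-1}(t)$. By \eqref{eq:ends}, this set is compact, and it is both open and closed in $u^{-1}(t)$. Let $G_\tau$ be the set of $t\in J_\tau$ for which $E_\tau(t)$ encloses $p_\tau$.

We claim that $G_\tau$ is closed and has measure at least $\delta$. If $t\in J_\tau\setminus G_\tau$, some path from $p_\tau$ to the complement of $B_{2R}$ avoids $E_\tau(t)$. The values of $u$ on the part of this path in $\overline{U_\tau}$ form a compact set not containing $t$. So the same path avoids $E_\tau(t')$ for $t'$ near $t$, and $G_\tau$ is closed. Next, let $r\in[\delta,2\delta]$. We have $|u(p_\tau)-x_\nu|\leq\delta/2$, so by \eqref{eq:ends} every path from $p_\tau$ that leaves $U_\tau$ meets $E_\tau(x_\nu+r)\cup E_\tau(x_\nu-r)$. This union therefore encloses $p_\tau$. By (F1), so does one of its two disjoint compact parts. Thus at least one of $x_\nu\pm r$ lies in $G_\tau$, which proves the claim.

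Now fix $t$. For each $\tau$ with $t\in G_\tau$, use (F1) to choose a component $\Sigma_\tau$ of $E_\tau(t)$ that encloses $p_\tau$. It is also a component of the whole level set $u^{-1}(t)$. It misses the open ball of radius $\delta_\tau/2$ about $p_\tau$, so it meets every line through that ball. Projecting onto a hyperplane, we find
\[
\HH^{d-1}(\Sigma_\tau)\geq c_d\,\delta_\tau^{d-1},
\]
where $c_d>0$ depends only on $d$.

Several traps may choose the same component $\Sigma$. Their bodies then all contain $g(\Sigma)$, so by (iii) their radii, in decreasing order, fall by a factor of at least $2$ at each step. Since $d\geq2$, the sum of $\delta_\tau^{d-1}$ over these traps is at most twice its largest term, hence at most $2\HH^{d-1}(\Sigma)/c_d$. Distinct components are disjoint, so
\[
\sum_{\tau:\,t\in G_\tau}\delta_\tau^{d-1}\leq\frac{2}{c_d}\,\HH^{d-1}\big(u^{-1}(t)\cap B_{2R}\big).
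\]
Integrate over $t$. By the claim, the left-hand side gives at least $\sum_\tau\delta_\tau^d$. By (F2), the right-hand side gives at most a constant times $R^d$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{A controlling sequence that is sparse on every surface}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat $m=d+1$. For larger $m$, regard $\RR^{d+1}$ as a subspace of $\RR^m$, restrict $f$ to it, and compose $g$ with the projection onto it.

For $L\in\NN$, let $\T^{(L)}$ be the family given by Theorem \ref{thm:traps} for $\eps_L=2^{-L}/(5L)$. Let $S_L$ be the sum of $\delta_\tau^d$ over its traps. Choose $\Lambda_L\geq L$ so large that
\[
\rho_\tau:=L\Lambda_L\eps_L\delta_\tau\geq1\quad\text{for all }\tau\in\T^{(L)},
\]
and that $\psi(R)\geq2^LS_L$ for all $R\geq\Lambda_L$.

For $\tau=(x,e,\delta,y)\in\T^{(L)}$, cover the ball of radius $\rho_\tau$ about $L\Lambda_Ly$ by closed balls of radius $1/2$. By the usual volume argument, at most
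\[
(5\rho_\tau)^d=(2^{-L}\Lambda_L\delta)^d
\]
of them are needed. For each of their centres $y_i$, choose a point $x_i$ with $|x_i-\Lambda_Lx|<1/(2L)$, taking all the chosen points distinct. Since $L\Lambda_L\delta\geq1$, the point $x_i/\Lambda_L$ lies in the core of $\tau$.

The points obtained from $\T^{(L)}$ form the \emph{$L$th block}, and our sequence is the union of all blocks. The $L$th block has at most $S_L\Lambda_L^d$ points, all of norm greater than $\Lambda_L$. So each bounded set contains finitely many terms, and
\[
\#\{i:|x_i|\leq R\}\leq\sum_{L:\,\Lambda_L\leq R}S_LR^d\leq\psi(R)R^d .
\]

Let $F:\RR^{d+1}\to\RR^d$ be Lipschitz, and choose $L$ so that $F$ is $L$-Lipschitz and $|F(0)|\leq L$. The map $f(x)=F(\Lambda_Lx)/(L\Lambda_L)$ belongs to $\F$, so it is $\eps_L$-caught by some $\tau=(x,e,\delta,y)\in\T^{(L)}$. This means that $|F(\Lambda_Lx)-L\Lambda_Ly|<\rho_\tau$. Hence one of the indices $i$ attached to $\tau$ satisfies $|F(\Lambda_Lx)-y_i|\leq1/2$, and then $|F(x_i)-y_i|<1$. The sequence is therefore $d$-controlling.

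Finally, let $g:\RR^d\to\RR^{d+1}$ be $\kappa$-Lipschitz, with $\kappa>0$, and let $L\geq|g(0)|$. The map $q\mapsto g(\Lambda_Lq/\kappa)/\Lambda_L$ is $1$-Lipschitz and sends the origin outside $\Omega$. Apply Proposition \ref{prop:visit} to it, with radius $\kappa R/\Lambda_L$. It shows that $g(B_R)$ contains at most
\[
(2^{-L}\Lambda_L)^d\,C\,(\kappa R/\Lambda_L)^d=C\kappa^d2^{-Ld}R^d
\]
points of the $L$th block. Each block is finite, so for every integer $L_0\geq|g(0)|$,
\[
\limsup_{R\to\infty}\frac{N_g(R)}{R^d}\leq C\kappa^d\sum_{L\geq L_0}2^{-Ld}.
\]
Letting $L_0\to\infty$ completes the proof.
\end{proof}

\subsection{The exponent cannot be lowered}\label{sec:exp}

Here $m,d\geq1$ are arbitrary, and distances and Lipschitz constants refer to the maximum norm. We use the Lov\'asz local lemma \cite[Chapter 5]{AS}: if each of finitely many events has probability at most $1/(4D)$ and is mutually independent of all the others except at most $D-1$, then with positive probability none occurs. The last step of the proof is a simple case of the square packing construction of M.~Badger and R.~Schul \cite{BS}.

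\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Let $(y_i)$ be controlling values for $(x_i)$, and put $P_i=(x_i,y_i)$. Set
\[
r_j=2^{j^2},\qquad b_j=\frac{r_j}{r_{j-1}},\qquad\kappa=\frac1{400\,m\,6^m},\qquad k_j=\Big\lceil\Big(\frac{\kappa b_j}{j^2}\Big)^d\Big\rceil .
\]
Let $I_0=I$. For $j\geq1$, let $I_j$ be the set of $i\in I_{j-1}$ for which there are $k_j$ indices in $I_{j-1}$ whose points are within $3r_j$ of $P_i$ and more than $12r_{j-1}$ apart from each other.

\smallskip
\noindent\textbf{Claim.} \emph{For infinitely many $n$ there is $i\in I_n$ with $\|x_i\|\leq r_{n+1}$.}
\smallskip

Suppose instead that $\|x_i\|>r_{j+1}$ whenever $j\geq j_0$ and $i\in I_j$. Fix a finite set $J\subset I$ and take $n$ with $J\cap I_n=\varnothing$. Starting from $f_n=0$, we construct maps $f_j:\RR^m\to\RR^d$ for $j=n,\dots,0$, with Lipschitz constants at most $\sum_{l>j}1/(2l^2)<1$, such that
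\begin{equation}\label{eq:evade}
\|f_j(x_i)-y_i\|\geq r_j\quad\text{for all }i\in J\cap I_j .
\end{equation}
Given $f_j$, call $i\in J\cap I_{j-1}$ \emph{critical} if $\|f_j(x_i)-y_i\|<r_j$. By \eqref{eq:evade}, critical indices are not in $I_j$. Partition $\RR^m$ into half-open cubes with vertices in $r_j\ZZ^m$. For critical indices with $x_i$ in a given cube $Q$, the points $P_i$ are within $3r_j$ of each other. Hence a maximal subfamily of them with mutual distances greater than $12r_{j-1}$ has at most $k_j-1$ members. Call these members the \emph{representatives} of $Q$.

Let $\alpha=1/(4mj^2)$. At each vertex of a cube containing a critical $x_i$, choose an independent uniform random vector in $[-\alpha r_j,\alpha r_j]^d$. At all other vertices take $0$. Let $f_{j-1}$ be $f_j$ plus the multilinear interpolation of these vectors. The added term has norm at most $r_j/4$ and Lipschitz constant at most $2m\alpha=1/(2j^2)$. In particular, non-critical indices of $J\cap I_{j-1}$ satisfy \eqref{eq:evade} at level $j-1$.

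If a critical index of $Q$ fails to do so, then some representative $i$ of $Q$ has $\|f_{j-1}(x_i)-y_i\|<25r_{j-1}$. One vertex of $Q$ has interpolation weight at least $2^{-m}$ at $x_i$. So the probability that this happens for some representative of $Q$ is at most
\[
(k_j-1)\Big(\frac{25\cdot2^mr_{j-1}}{\alpha r_j}\Big)^d\leq(100\,m\,2^m\kappa)^d\leq\frac1{4\cdot3^m}.
\]
This event depends only on the vertices of $Q$. The local lemma with $D=3^m$ therefore provides $f_{j-1}$.

For $j>j_0$, critical indices have $\|x_i\|>r_j$, and so $f_{j-1}(0)=f_j(0)$. Thus $f_0$ is $1$-Lipschitz, $\|f_0(0)\|\leq r_1+\dots+r_{j_0}$, and $\|f_0(x_i)-y_i\|\geq1$ for all $i\in J$. The first two bounds do not depend on $J$. By compactness, one Lipschitz map avoids all the $y_i$. This contradiction proves the claim.

\smallskip
Take $n\geq1$ and $i$ as in the claim. Unwinding the definition of $I_n$ gives a tree rooted at $i$, in which a node of level $j$ has $k_j$ children. The leaves below a node of level $j$ have their points within $3(r_1+\dots+r_j)\leq6r_j$ of the point of that node. Hence the $k_1\cdots k_n$ leaves are distinct indices, and each leaf $l$ has $\|x_l\|\leq2r_{n+1}$.

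We place the leaves below each node of level $j$ in a cube of side $r_{j+1}$ in $\RR^d$. Inductively, the $k_j\leq b_j^d$ children occupy cubes of side $r_j$. Arrange these in an array with gaps $r_j$, which fits in a cube of side $2b_jr_j\leq r_{j+1}$. Two leaves whose last common ancestor has level $j$ are then at least $r_j$ apart in $\RR^d$, while their points in $\RR^m$ are at most $12r_j$ apart.

Put the whole tree in $[r_{n+1},2r_{n+1}]^d$, and do this for every $n\geq1$ given by the claim. Leaves of the trees for $n<n'$ are at least $\frac34r_{n'+1}$ apart in $\RR^d$, and at most $4r_{n'+1}$ apart in $\RR^m$. So the map sending the position of each leaf $l$ to $x_l$ is $12$-Lipschitz. Extend it, coordinate by coordinate, to a Lipschitz map $g$ on $\RR^d$. For infinitely many $n$,
\[
N_g\big(2\sqrt d\,r_{n+1}\big)\geq k_1\cdots k_n\geq\Big(\frac{\kappa^nr_n}{(n!)^2}\Big)^d=r_{n+1}^{\,d-o(1)}.\qedhere
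\]
\end{proof}

\section{Ordering a covering without jumps}\label{sec:covering}

\subsection{What the orderings look like}

Take $d=2$. Lemma \ref{lem:key} then asks us to cover an interval by $b^2$ cells of length comparable to $\delta$, and to give them distinct planar addresses that are close for consecutive cells. Addresses along a line would spread over a fixed distance, which violates (b). Addresses in a $b\times b$ grid spread over a distance of order $b\delta\approx\sqrt\delta$, as required. But if the grid is read row by row, the address jumps at the end of each row. Then \eqref{eq:zeta} fails, and a map could use the long detour between two addresses to avoid the traps.

Reading the grid along a pseudo-Hilbert curve, as in \cite[Section 3.2]{Costa}, removes the jumps. For a formula that works in every dimension, we use a simpler order. Each row is traversed outwards through its even places and back through its odd places, so that it ends next to the start of the following row. Related foldings of one grid into another are known; see \cite{Stong}.

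\subsection{Proof of Lemma \ref{lem:key}}

Let $b\geq2$ be an integer and $P=b^{d-1}$. Define a $P$-periodic function $\phi:\ZZ\to\{0,\dots,P-1\}$ by
\[
\phi(r)=\begin{cases}2r&\text{if }0\leq r<P/2,\\ 2(P-r)-1&\text{if }P/2\leq r<P.\end{cases}
\]
It is injective modulo $P$, and $|\phi(r+1)-\phi(r)|\leq2$ for all $r$. For ${\bf j}=(j_1,\dots,j_{d-1})\in\{0,\dots,b^d-1\}^{d-1}$, put
\[
\chi({\bf j})=\Big\lfloor\frac1P\sum_{r=1}^{d-1}b^{r-1}j_r\Big\rfloor,\qquad
\iota({\bf j})=\big(\phi(j_1),\dots,\phi(j_{d-1}),\chi({\bf j})\big)\in\ZZ^d .
\]
Since $\sum_{r=1}^{d-1}b^{r-1}=(P-1)/(b-1)$, we have $|\chi({\bf i})-\chi({\bf j})|\leq\|{\bf i}-{\bf j}\|$ and $0\leq\chi\leq2P$. Therefore
\begin{equation}\label{eq:iota}
\|\iota({\bf i})-\iota({\bf j})\|\leq2\|{\bf i}-{\bf j}\|,\qquad\|\iota({\bf j})\|\leq2b^{d-1}.
\end{equation}

The map $\iota$ is injective. Indeed, if $\iota({\bf i})=\iota({\bf j})$, the first $d-1$ coordinates show that ${\bf i}-{\bf j}=P{\bf k}$ for an integer vector ${\bf k}$, and $\|{\bf k}\|\leq b-1$. The last coordinate gives $\sum_rb^{r-1}k_r=0$. The first non-zero $k_r$, if there were one, would then be divisible by $b$. So ${\bf k}=0$.

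Now let $\theta=40\sqrt d\,\delta$, and let $b\geq2$ be the least integer with $b^d\theta\geq6$. Define
\[
w_{\bf j}=\theta\,{\bf j}-(3,\dots,3),\qquad z_{\bf j}=5\delta\,\iota({\bf j}).
\]
The cubes $w_{\bf j}+[0,\theta]^{d-1}$ cover $[-3,3]^{d-1}$ and have diameter at most $40d\delta=A\delta$. This gives (a). As $\delta\to0$ we have $b=O(\delta^{-1/d})$, so \eqref{eq:iota} gives $|z_{\bf j}|\leq10\sqrt d\,\delta b^{d-1}=O(\delta^{1/d})$. This gives (b) for small $\delta$. Finally, for ${\bf i}\neq{\bf j}$, injectivity and \eqref{eq:iota} yield
\[
5\delta\leq|z_{\bf i}-z_{\bf j}|\leq10\sqrt d\,\delta\,\|{\bf i}-{\bf j}\|\leq\tfrac14|w_{\bf i}-w_{\bf j}|,
\]
which is (c). \qed

\section{Open problems and further directions}\label{sec:prob}

Theorems \ref{thm:main} and \ref{thm:exponent} determine the exponent for the number of points that a controlling sequence must place on a Lipschitz surface, but not the lower-order factor. The compactness argument in Section \ref{sec:traps} gives no explicit rate.

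\begin{problem}
Let $m>d\geq2$. Is there $C$ such that every $d$-controlling sequence in $\RR^m$ admits a Lipschitz map $g:\RR^d\to\RR^m$ with $N_g(R)\geq R^d/(\log R)^C$ for arbitrarily large $R$?
\end{problem}

For $d=1$, Theorem \ref{thm:one} describes controlling sequences by a travelling salesman condition. For $m>d\geq2$, any description must account both for surfaces and for nested families of traps.

\begin{problem}
Find a geometric characterization of the $d$-controlling sequences in $\RR^m$ when $m>d\geq2$.
\end{problem}

Our example consists of tight clusters of many different sizes, and its counting function grows barely faster than $R^d$. Conjecture \ref{conj} may survive for more evenly distributed sequences.

\begin{problem}
Let $E\subset\RR^m$ be an unbounded Ahlfors $d$-regular set. Does the conclusion of Conjecture \ref{conj} hold for every $d$-controlling sequence contained in $E$?
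\end{problem}

\end{document}
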